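\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{abctheorem}{Theorem}
\renewcommand{\theabctheorem}{\Alph{abctheorem}}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\epsilon}

\begin{document}

\title[The correlation measures of random sequences]{The correlation measures of random sequences: all orders and bounded errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11K45; Secondary: 60C05, 11T06}

\begin{abstract}
Schmidt found the almost sure asymptotic size of the correlation measure of a fixed order $r$ for a random binary sequence of length $n$. We determine this measure for every order $2\le r\le n$, up to an error as small as its own fluctuations. In particular, when $r$ is proportional to $n$, it equals an explicit linear term minus an explicit logarithmic term, up to an error that is bounded in probability and has exponential tails. We deduce a strong law, with an error term, that holds for all orders simultaneously.
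\end{abstract}

\maketitle

\section{Introduction and main results}

Let $A_n=(a_1,\dots,a_n)\in\{-1,1\}^n$ and $2\le r\le n$. As a test of pseudorandomness, Mauduit and S\'ark\"ozy~\cite{MS} defined the \emph{correlation measure of order $r$} by
\[
C_r(A_n)=\max_{0\le u_1<\cdots<u_r<n}\;\max_{1\le m\le n-u_r}\bigg|\sum_{j=1}^ma_{j+u_1}\cdots a_{j+u_r}\bigg|.
\]
Throughout this paper, $a_1,a_2,\dots$ are independent uniform signs and $A_n$ consists of the first $n$ of them.

The typical size of $C_r(A_n)$ was first studied by Cassaigne, Mauduit, and S\'ark\"ozy~\cite{CMS}. Its order of magnitude is due to Alon, Kohayakawa, Mauduit, Moreira, and R\"odl.

\begin{abctheorem}[\cite{AKMMR}]
With probability tending to $1$, all $r$ with $2\le r\le n/4$ satisfy
\[
\tfrac25\sqrt{n\log\tbinom nr}<C_r(A_n)<\tfrac74\sqrt{n\log\tbinom nr}.
\]
\end{abctheorem}

Answering a question from~\cite{AKMMR}, Schmidt found the constant when the order is fixed.

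\begin{abctheorem}[{\cite[Theorem~1.1]{Sch}}]
\label{thm:B}
For each fixed $r\ge2$, almost surely
\[
C_r(A_n)\sim\sqrt{2n\log\tbinom n{r-1}}\qquad(n\to\infty).
\]
\end{abctheorem}

He also showed that, with high probability, the right hand side is an asymptotic upper bound for all orders at once. M\'erai~\cite{Mer} extended these results to families of sequences. For the peak sidelobe level, a relative of $C_2(A_n)$, Kasugai~\cite{Kas} recently obtained a Gumbel limit law.

To treat all orders we need a different normalisation. Define
\begin{equation}
\label{eq:T}
T=T_{n,r}=\min_{u>0}\frac{n\log\cosh u-(r-1)\log(\cosh u-1)}{u},
\end{equation}
let $\lambda=\lambda_{n,r}$ be the unique point where the minimum is attained, and put
\[
\mu=\mu_{n,r}=T-\frac{\log(\lambda T)}{2\lambda}.
\]
Our main result is the following.

\begin{theorem}
\label{thm:main}
There are absolute constants $B,c>0$ such that, for all $2\le r\le n$ and all $x\ge0$,
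\[
\Pr\big[\,|C_r(A_n)-\mu|>B+x/\lambda\,\big]\le Be^{-cx}.
\]
\end{theorem}

In particular, $\E[C_r(A_n)]=\mu+O(1+1/\lambda)$. Both $\lambda$ and $\gamma=T/n$ depend only on $\rho=(r-1)/n$. Hence, for $\e n\le r\le(1-\e)n$,
\[
C_r(A_n)=\gamma(\rho)\,n-\frac{\log n}{2\lambda(\rho)}+O(1)\quad\text{in probability}.
\]
For example, $\gamma(1/2)\approx0.398$. The next result shows that the scale in Theorem~\ref{thm:main} is the true one.

\begin{theorem}
\label{thm:sharp}
\textup{(i)} Fix $\e>0$. If $n$ is large and $2\le r\le(1-\e)n$, then
\[
\Pr\big[C_r(A_n)\ge\mu+x/\lambda\big]\asymp e^{-x}\quad\text{for $0\le x\le\sqrt{\log\tbinom n{r-1}}$}
\]
and $\Var C_r(A_n)\asymp\lambda^{-2}\asymp n/\log\binom n{r-1}$. The implied constants depend only on $\e$.

\textup{(ii)} If $r/n\to1$ and $n-r\to\infty$, then $C_r(A_n)$ is concentrated on two consecutive integers, with probability tending to $1$.
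\end{theorem}

We also obtain a uniform and quantitative form of Theorem~\ref{thm:B}.

\begin{theorem}
\label{thm:as}
There is an absolute constant $B$ such that, almost surely, for all sufficiently large $n$ and all $2\le r\le n$,
\[
\bigg|\frac{C_r(A_n)}{T_{n,r}}-1\bigg|\le B\,\frac{\log(r\log n)}{\log\binom n{r-1}}.
\]
\end{theorem}

The right hand side tends to zero whenever $n-r\to\infty$. For $r=o(n)$ we have $T_{n,r}^2\sim2n\log\binom n{r-1}$, so Theorem~\ref{thm:B} is included. For $r\le(1-\e)n$, Theorem~\ref{thm:main} shows that the error term has the best possible order.

We do not obtain a limit law for the bounded error at linear orders. Such a law is known for the analogous problem of the minimum distance of a random linear code~\cite{HHLT}. Here it would seem to require higher moments, which our method does not reach.

We identify a set of shifts with a polynomial $D$ over $\F_2$ and estimate the variance of the number of $D$ that give a large sum. Dependence between two polynomials $D$ and $D'$ comes from solutions of $DU=D'U'$. At linear orders, a divisor bound only shows that these contribute $e^{o(n)}$. The main work is to improve this to $e^{-cn}$. One of the two estimates that achieve this adapts an idea of Mauduit and Rivat~\cite{MR} on the digits of products.

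The upper bound in Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper}. In Section~\ref{sec:lower} we deduce Theorems~\ref{thm:main} and~\ref{thm:sharp} from two propositions, whose proofs occupy Sections~\ref{sec:pairs}--\ref{sec:large}. Theorem~\ref{thm:as} is proved in Section~\ref{sec:as}.

\section{Typical upper bound}
\label{sec:upper}

The letters $c$ and $B$ denote positive constants that may change from line to line, and $h(p)=-p\log p-(1-p)\log(1-p)$. We use the standard bounds
\begin{equation}
\label{eq:ball}
\sum_{i\le w}\binom mi\le\Big(\frac{em}w\Big)^w,\qquad\sum_{i\le\eta m}\binom mi\le e^{mh(\eta)}
\end{equation}
for real $0<w\le m$ and $0<\eta\le1/2$, and the following consequence of Stirling's formula, for integers $0\le w\le m$ and $0<q<1$:
\begin{equation}
\label{eq:bin}
\frac1{\sqrt{1+w}}\exp\Big(-\frac{(w-qm)^2}{mq(1-q)}\Big)\ll\binom mwq^w(1-q)^{m-w}\ll\frac1{\sqrt{mq(1-q)}}.
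\end{equation}
We also use the Azuma--Hoeffding inequality (see~\cite{McD}): if $Y_1,\dots,Y_m$ are signs adapted to a filtration $(\mathcal F_i)$ and $y\ge0$, then
\begin{equation}
\label{eq:azuma}
\Pr\Big[\sum_i\big(Y_i-\E[Y_i\mid\mathcal F_{i-1}]\big)\ge y\Big]\le e^{-y^2/(2m)}.
\end{equation}

The following notation is kept throughout:
\begin{gather*}
k=r-1,\quad s=n-k,\quad\theta=\tanh\lambda,\quad p=1-\frac1{\cosh\lambda},\quad q=\frac{1-\theta}2,\\
\bar L=k/p,\quad M=n-\bar L,\quad N=\theta^2M.
\end{gather*}

\begin{lemma}
\label{lem:par}
The point $\lambda$ is unique. It is a continuous increasing function of $k/n$, with limits $0$ and $\infty$. We have $T=\theta M$ and $\lambda T\asymp\log\binom nk$. Moreover:
\begin{enumerate}
\item[(i)] If $\lambda\le\lambda_1$, then $M\asymp n$ and $N\asymp\lambda T\asymp\lambda^2n\asymp k\log(2/\theta)$, with constants depending on $\lambda_1$.
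\item[(ii)] As $\lambda\to0$, we have $M\sim n$ and $T^2\sim2n\log\binom nk$.
\item[(iii)] As $\lambda\to\infty$, we have $T\sim M\sim s$, $\bar L-k\sim s(\log2)/\lambda$, and $\lambda\sim\log(n/s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi(u)$ be the numerator in~\eqref{eq:T}. Since $\cosh u-1=2\sinh^2(u/2)$, the function $\Phi$ is strictly convex, and $u\Phi'(u)-\Phi(u)$ increases from $-\infty$ to $s\log2$. Hence $\lambda$ is unique and $T=\Phi'(\lambda)=\theta M$. The equation $\Phi(\lambda)=\lambda T$ becomes
\begin{equation}
\label{eq:balance}
\bar L\,h(p)=MI,\quad\text{where }I=\lambda\theta-\log\cosh\lambda=\log2-h(q).
\end{equation}
Thus $k/n=pI/(I+h(p))$. This function of $\lambda$ is continuous, has limits $0$ and $1$, and is injective, since the uniqueness argument also applies to real $k$.

Both $I$ and $p$ lie between $\theta^2/2$ and $\theta^2$. For bounded $\lambda$ we have $h(p)\asymp p\log(2/\theta)$, so~\eqref{eq:balance} gives (i), and also $\log(2/\theta)\asymp\log(2n/k)$. As $\lambda\to0$ we have $I\sim p\sim\theta^2/2$, so $M\sim n$ and $np\sim k\log(1/p)\sim k\log(n/k)$. This gives (ii). As $\lambda\to\infty$ we have $I\to\log2$ and $h(p)\sim(1-p)\lambda$. Together with $\bar L-k=\bar L(1-p)=k/(\cosh\lambda-1)$, this gives (iii). The estimate for $\lambda T$ follows from (i) and (iii).
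\end{proof}

For $F\in\F_2[X]$, let $F_i$ be the coefficient of $X^i$, and let $|F|$ be the number of nonzero coefficients. For $\deg F<n$ put $\chi(F)=\prod_{F_i=1}a_{i+1}$. Then $\chi(F+F')=\chi(F)\chi(F')$, and $\E[\chi(F)]=0$ unless $F=0$. Let
\[
\D=\{D\in\F_2[X]:\deg D<n,\ D_0=1,\ |D|=r\}.
\]
For $D\in\D$ we write $L=\deg D$ and $m=n-L$, and we define
\[
\xi_D=\big(\chi(X^jD)\big)_{0\le j<m},\qquad S_D=\sum_{j<m}\chi(X^jD).
\]
The vector $\xi_D$ is uniform on $\{-1,1\}^m$. As observed in~\cite{Sch}, $C_r(A_n)$ is the largest modulus of a sum of consecutive entries of some $\xi_D$. Put
\[
\Lambda(t)=\sum_{D\in\D}\Pr[S_D\ge t].
\]

Let $\omega(D)=p^k(1-p)^{L-k}$, and let $\pi(L)=\binom{L-1}{k-1}p^k(1-p)^{L-k}$ be the sum of $\omega(D)$ over all $D$ of degree $L$. On the integers $L\ge k$, $\pi$ is the negative binomial distribution with mean $\bar L$. By~\eqref{eq:balance} and $h(p)\ge p(1-p)$, its variance satisfies
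\begin{equation}
\label{eq:varL}
\bar L(1-p)/p\le4M/\theta^2.
\end{equation}
The equation $\Phi(\lambda)=\lambda T$ gives
\begin{equation}
\label{eq:chernoff}
\Pr[S_D\ge y]\le e^{-\lambda y}\cosh^m\lambda=e^{\lambda(T-y)}\omega(D).
\end{equation}
It also shows that the expected number of $D$ of degree $L$ with $S_D=y=m-2w$ is
\begin{equation}
\label{eq:count}
\binom{L-1}{k-1}\binom mw2^{-m}=\pi(L)\binom mwq^w(1-q)^{m-w}e^{\lambda(T-y)}.
\end{equation}

\begin{proposition}
\label{pro:upper}
For all real $t$, we have $\Pr[C_r(A_n)\ge t]\le8\Lambda(t)\ll e^{\lambda(\mu+2-t)}$.
\end{proposition}

\begin{proof}
For the first inequality we may assume that $t$ is a positive integer. Let $(Y_j)$ be a simple random walk. We use the discrete form of L\'evy's identity: the processes $Y_j-\min_{i\le j}Y_i$ and $|Y_j+\frac12|-\frac12$ are Markov chains with the same initial state and the same transitions. By the reflection principle, the first process therefore reaches $t$ by time $m$ with probability at most $4\Pr[Y_m\ge t]$. Applying this to $\pm\xi_D$ and summing over $D$ gives the first inequality.

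Now sum~\eqref{eq:count} over $y\ge t$. Since $1-e^{-2\lambda}\ge\theta$ and $4q(1-q)=\cosh^{-2}\lambda$, the upper bound in~\eqref{eq:bin} shows that the terms with $m\ge M/2$ contribute $\ll e^{\lambda(T-t)}e^\lambda/\sqrt N$. By~\eqref{eq:varL}, the remaining $L$ have $\pi$-measure at most $\min(1,16/N)\le4/\sqrt N$. Finally $\lambda T=N\lambda/\theta\le e^\lambda N$, and $e^{\lambda(T-t)}/\sqrt{\lambda T}=e^{\lambda(\mu-t)}$.
\end{proof}

\section{Typical lower bound}
\label{sec:lower}

Suppose first that $\lambda\le\lambda_1$, where $\lambda_1$ is a constant. Then $N\asymp\log\binom nk\ge\log n$, so $N$ tends to infinity with $n$. Let $\D^*$ be the set of $D\in\D$ with $|L-\bar L|\le3\sqrt M/\theta$. For such $D$ we have $m=M(1+O(N^{-1/2}))$. Define
\[
Z_t=\#\{D\in\D^*:t\le S_D\le t+2/\theta\}.
\]
The key to our results is that $Z_t$ has a variance no larger than that of a Poisson variable, up to a tiny error.

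\begin{proposition}
\label{pro:var}
For each $\lambda_1$ there are $\delta,c,n_0>0$ such that, if $\lambda\le\lambda_1$, $n\ge n_0$, and $|t-T|\le\delta T$, then
\[
\Var Z_t\le\E[Z_t]+e^{-cN}.
\]
\end{proposition}

For large $\lambda$ we use the following instead.

\begin{proposition}
\label{pro:large}
There are absolute constants $\lambda_2,B,\delta,s_0>0$ such that the following hold for $\lambda\ge\lambda_2$.
\begin{enumerate}
\item[(i)] If $t\ge39s/40$ and $\Lambda(t)>0$, then $\Pr[C_r(A_n)<t]\ll1/\Lambda(t)$.
\item[(ii)] If $s\ge s_0$ and $0\le x\le\delta\lambda T$, then $t=\mu-B-x/\lambda$ satisfies $t\ge39s/40$ and $\Lambda(t)\ge e^{x/2}$.
\end{enumerate}
\end{proposition}

We also need the mean of $Z_t$.

\begin{lemma}
\label{lem:mean}
For each $\lambda_1$ there are $\delta,B,c>0$ such that, if $\lambda\le\lambda_1$, $n$ is large, $|x|\le\delta\lambda T$, and $t=\mu-x/\lambda$, then $\E[Z_t]\ge c\exp(x-Bx^2/N)$.
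\end{lemma}

\begin{proof}
By~\eqref{eq:varL}, the degrees allowed in $\D^*$ have $\pi$-measure at least $5/9$. For each of them, $[t,t+2/\theta]$ contains at least $1/(2\theta)$ integers $y\equiv m\pmod2$. These satisfy $0\le y\le m$ when $\delta$ is small, and $|y-\theta m|\le|T-t|+O(\sqrt M)$. Hence~\eqref{eq:bin} and~\eqref{eq:count} give
\[
\E[Z_t]\gg N^{-1/2}\exp\big(\lambda(T-t)-B(T-t)^2/M\big).
\]
Now substitute $\lambda(T-t)=x+\frac12\log(\lambda T)$, and use $\lambda^2M\asymp\lambda T\asymp N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper tail is bounded by Proposition~\ref{pro:upper}. We claim that, for a small absolute $\delta$ and a large absolute $B$,
\[
\Pr[C_r(A_n)<\mu-B-x/\lambda]\ll e^{-x/2}\quad\text{for $0\le x\le\delta\lambda T$}.
\]
For $\lambda\le\lambda_2$ and large $n$, this follows from Chebyshev's inequality, Lemma~\ref{lem:mean}, and Proposition~\ref{pro:var}. For $\lambda\ge\lambda_2$ and $s\ge s_0$, it follows from Proposition~\ref{pro:large}. In the remaining cases $\mu$ is bounded, and the event is empty when $B$ is large.

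For $x>\delta\lambda T$, the event is empty unless $x<\lambda\mu\ll\lambda T$. In that range, its probability is $\ll e^{-\delta\lambda T/2}\le e^{-cx}$ by monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) Here $\lambda$ is bounded in terms of $\e$. Let $t=\mu+x/\lambda$. Lemma~\ref{lem:mean} and Proposition~\ref{pro:upper} give $\E[Z_t]\asymp e^{-x}$ and the required upper bound. By Proposition~\ref{pro:var},
\[
\Pr[Z_t>0]\ge\E[Z_t]^2/\E[Z_t^2]\gg e^{-x}.
\]
Theorem~\ref{thm:main} gives $\Var C_r(A_n)\ll\lambda^{-2}$. For a large constant $x$, the events $C_r(A_n)<\mu+x/\lambda$ and $C_r(A_n)\ge\mu+(x+1)/\lambda$ both have probability $\gg1$. This gives the reverse bound.

(ii) Put $R=k/s$, so that $R\to\infty$ and $\log R\sim\lambda$. For $y\ge2$, replacing $(L,y)$ by $(L+1,y-1)$ multiplies the left hand side of~\eqref{eq:count} by
\[
\frac L{L-k+1}\cdot\frac{2(m-w)}m\ge R.
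\]
Hence $\Lambda(t-1)\ge R\Lambda(t)$ for integers $t\ge2$. Let $t$ be the largest integer with $\Lambda(t)\ge\sqrt R$. Proposition~\ref{pro:large}(ii) with $x=2\lambda$ shows that $t\ge39s/40$. Since $\Lambda(t+2)<R^{-1/2}$, Propositions~\ref{pro:upper} and~\ref{pro:large}(i) show that $C_r(A_n)\in\{t,t+1\}$ with probability $1-O(R^{-1/2})$.
\end{proof}

\section{Pairs of correlations}
\label{sec:pairs}

Let $D,D'\in\D$ be distinct. Primes indicate quantities attached to $D'$. Write
\begin{gather*}
G=\gcd(D,D'),\quad D=GP,\quad D'=GQ,\\
\ell=\max(\deg P,\deg Q),\quad K=n-\deg(GPQ).
\end{gather*}
Thus $\ell\ge1$, $m=K+\deg Q$, and $m'=K+\deg P$. A \emph{relation} is a pair $(U,U')\ne(0,0)$ with $\deg U<m$, $\deg U'<m'$, and $DU=D'U'$. The relations are exactly the pairs $(QW,PW)$ with $W\ne0$ and $\deg W<K$.

Let $f$ be the indicator function of the set of $\xi\in\{-1,1\}^m$ with sum $y$, and expand it as $f(\xi)=\sum_U\hat f(U)\prod_j\xi_j^{U_j}$. Then $f(\xi_D)=\sum_U\hat f(U)\chi(DU)$. Defining $f'$ in the same way from $m'$ and $y'$, we obtain
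\begin{equation}
\label{eq:cov}
\Pr[S_D=y,\,S_{D'}=y']-\Pr[S_D=y]\Pr[S_{D'}=y']=\sum_{(U,U')}\hat f(U)\hat f'(U'),
\end{equation}
where the sum is over all relations. We write $\|U\|=\min(|U|,m-|U|)$, and similarly for $U'$.

\begin{lemma}
\label{lem:prefix}
Given $D$ and an integer $\ell_0$, a polynomial $D'$ with $\ell\le\ell_0$ is determined by $D'_1,\dots,D'_{2\ell_0}$.
\end{lemma}

\begin{proof}
These coefficients determine $Q/P=D'/D$ modulo $X^{2\ell_0+1}$. If $\tilde Q/\tilde P$ is another candidate, then $Q\tilde P-\tilde QP$ is divisible by $X^{2\ell_0+1}$ and has degree at most $2\ell_0$. It therefore vanishes.
\end{proof}

The next bound holds for every pair, however many relations it has.

\begin{lemma}
\label{lem:mart}
If $t\ge\theta^2m'$, then
\[
\Pr[S_D\ge t,\,S_{D'}\ge t]\le2e^{\lambda(T-t)}\omega(D)\exp\Big(-\frac{(t-\theta^2m')^2}{8m'}\Big).
\]
\end{lemma}

\begin{proof}
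Consider the probability measure with density $e^{\lambda S_D}/\cosh^m\lambda$. By~\eqref{eq:chernoff}, it suffices to show that $S_{D'}\ge\theta^2m'+y$ has probability at most $2e^{-y^2/(8m')}$ under this measure.

Let $\mathcal F_i$ be generated by $a_1,\dots,a_i$. Put $Y_i=\chi(X^{i-1-L}D)$ for $i>L$ and $Y'_i=\chi(X^{i-1-L'}D')$ for $i>L'$. Each of these is $a_i$ times a product of earlier signs. Given $\mathcal F_{i-1}$, the sign $a_i$ is unbiased for $i\le L$, while $Y_i$ has mean $\theta$ for $i>L$. Hence $\E[Y'_i\mid\mathcal F_{i-1}]$ equals $0$ for $i\le L$ and $\theta Y_iY'_i$ for $i>L$.

Since $D\ne D'$, the product $Y_iY'_i$ is a nonempty product of signs. Its last factor is $a_{i-d}$ for some $d\ge1$ that does not depend on $i$. Its mean given $\mathcal F_{i-d-1}$ is thus at most $\theta$. It follows that $S_{D'}\le\theta^2m'+M_1+\theta M_2$, where $M_1$ and $M_2$ are sums as in~\eqref{eq:azuma} with at most $m'$ terms. Apply~\eqref{eq:azuma} to each of them with $y/2$.
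\end{proof}

We now begin the proof of Proposition~\ref{pro:var}. We assume that $n$ is large, and we choose $\delta$ after all other constants. Given parameters $\ell_0$ and $w_0$, call distinct $D,D'\in\D^*$ \emph{close} if $\ell\le\ell_0$, or if they have a relation with $\|U\|+\|U'\|\le w_0$. Call them \emph{distant} otherwise. We shall choose the parameters so that
\begin{equation}
\label{eq:few}
\text{each $D$ is close to at most $\exp\big((1-\theta)^2N/80\big)$ polynomials $D'$.}
\end{equation}
For small $\delta$ we have $t-\theta^2m'\ge(1-\theta)\theta M/2$. By Lemma~\ref{lem:mart} and $\sum_D\omega(D)\le1$, the close pairs then contribute at most
\[
2\exp\big(\delta\lambda T-(1-\theta)^2N/80\big)\le e^{-cN}
\]
to $\Var Z_t$. The diagonal terms contribute at most $\E[Z_t]$. It remains to arrange~\eqref{eq:few} and to show that the sum of~\eqref{eq:cov}, over distant pairs and over $y,y'\in[t,t+2/\theta]$, is at most $e^{-cN}$. We do this for $\lambda\le\lambda_0$ in Section~\ref{sec:small}, where $\lambda_0$ is a small absolute constant, and for $\lambda_0\le\lambda\le\lambda_1$ in Section~\ref{sec:linear}.

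\section{Small orders}
\label{sec:small}

In this section $\theta$ is sufficiently small, so that $m\ge3n/4$ and $0\le y\le3\theta m/2$. We need two lemmas about relations of low weight.

\begin{lemma}
\label{lem:kraw}
If $\|U\|\le w$, then $|\hat f(U)|\le\hat f(0)\big(3\theta+2\sqrt{w/n}\big)^{\|U\|}$.
\end{lemma}

\begin{proof}
The ratio $\hat f(U)/\hat f(0)$ is the mean $\varrho_u$ of a product of $u=|U|$ entries of $\xi$, given that all entries sum to $y$. The product of all entries is then constant, so $|\varrho_u|=|\varrho_{m-u}|$. Multiplying the product by the sum of the entries gives
\[
y\varrho_u=u\varrho_{u-1}+(m-u)\varrho_{u+1}.
\]
For $1\le u\le\min(w,m/2)$, this implies $|\varrho_{u+1}|\le3\theta|\varrho_u|+(4w/n)|\varrho_{u-1}|$. The lemma follows by induction from $\varrho_0=1$ and $\varrho_1=y/m$.
\end{proof}

Let $J_m=1+X+\dots+X^{m-1}$. For a relation $(U,U')$, choose $V\in\{U,U+J_m\}$ and $V'\in\{U',U'+J_{m'}\}$ with $|V|=\|U\|$ and $|V'|=\|U'\|$. The two choices give four \emph{types} of relations.

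\begin{lemma}
\label{lem:enum}
For $w\ge1$, at most $8\cdot2^w(3en/w)^{w/3}$ relations satisfy $\|U\|+\|U'\|=w$.
\end{lemma}

\begin{proof}
Fix the type, and let $H$ be the set of $j$ with $V_j=V'_j=1$. Since $w=|V+V'|+2|H|$, one of $|V+V'|$ and $|H|$ is at most $w/3$. The sum $V+V'$ determines $U+U'=(P+Q)W$, and hence the relation.

The relation is also determined by $H$ together with $w$ bits. Indeed, the equation $DU=D'U'$ expresses $V_j+V'_j$ in terms of lower coefficients. If this sum is $0$, then $H$ determines $V_j$ and $V'_j$. Otherwise one bit does, and this case occurs at most $w$ times. Now apply~\eqref{eq:ball}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:var} for $\lambda\le\lambda_0$]
Take $w_0=N/(1000\log(1/\theta))$ and $\ell_0=\lceil B_1N\rceil$, where $B_1$ is an absolute constant chosen below, before $\lambda_0$.

We first verify~\eqref{eq:few}. By Lemmas~\ref{lem:prefix} and~\ref{lem:par}(i), the number of $D'$ with $\ell\le\ell_0$ is at most $(2e\ell_0/k)^k\le(B\log(1/\theta))^k\le e^{N/1000}$.

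Next, for a relation with $\|U\|+\|U'\|\le w_0$, the type and the pair $(V,V')$ determine $D'=DU/U'$. This is clear if $U'=V'$. If $U'=V'+J_{m'}$, then we know $U'$ modulo $X^{\lceil3n/4\rceil}$, and its lowest term has degree at most $w_0<n/4$. This suffices because $L'\le n/4$. There are therefore at most $4(2en/w_0)^{w_0}\le4\theta^{-3w_0}=4e^{3N/1000}$ such $D'$. This proves~\eqref{eq:few}.

Now let $D,D'$ be distant, and write $w=\|U\|+\|U'\|$. By Lemmas~\ref{lem:kraw} and~\ref{lem:enum}, the relations with $w\le c_0n$ contribute to~\eqref{eq:cov} at most
\[
8\hat f(0)\hat f'(0)\sum_{w_0<w\le c_0n}\Big(B\theta(n/w)^{1/3}+B(w/n)^{1/6}\Big)^w.
\]
For $w>w_0$ we have $B\theta(n/w)^{1/3}\le\theta^{1/4}$. If $c_0$ is a small absolute constant, then the bracket is at most $1/e$, and it is at most $\theta^{1/7}$ when $w\le\theta n$. The sum is thus $\ll\theta^{w_0/7}+e^{-\theta n}\ll e^{-cN}$. By~\eqref{eq:chernoff}, the sum of $\hat f(0)\hat f'(0)$ over all $D,D',y,y'$ is at most $e^{2\delta\lambda T}$. So these relations contribute at most $e^{-cN}$ in total.

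For the relations with $w>c_0n$, fix $u=|U|$ and $u'=|U'|$, and let $R$ be the number of relations with these weights. By symmetry and Parseval's identity, $\hat f(U)^2\le\binom mu^{-1}$. Hence these relations contribute at most
\begin{equation}
\label{eq:R}
R\,\binom mu^{-1/2}\binom{m'}{u'}^{-1/2},\qquad\text{where }R\le\min\bigg\{\binom mu,\binom{m'}{u'}\bigg\}.
\end{equation}
We may assume that $\deg Q=\ell$. Choose $c_1\le c_0/2$ with $h(c_1)\le c_0/8$. If $\|U\|<c_1n$, then $\binom mu\le e^{c_0n/8}$ and $\binom{m'}{u'}\ge2^{c_0n/2}$, so~\eqref{eq:R} is at most $e^{-c_0n/10}$.

If $\|U\|\ge c_1n$, consider a random polynomial whose $m$ coefficients are independent and equal to $1$ with probability $u/m$. It has weight $u$ with probability at least $1/(m+1)$. It is divisible by $Q$ with probability at most $(1-c_1)^\ell$, because the lowest $\ell$ coefficients of a multiple of $Q$ are determined by the others. Hence $R\le(m+1)e^{-c_1\ell}\binom mu$, and~\eqref{eq:R} is at most $\sqrt{n+1}\,e^{-c_1\ell_0/2}$.

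There are at most $\binom nk^2(n+1)^4\le e^{BN}$ choices for $D,D',y,y',u,u'$, where $B$ is absolute. Since $n\ge N/\theta^2$, the total is at most $e^{-N}$ when $B_1$ is large and $\theta$ is small.
\end{proof}

\section{Linear orders}
\label{sec:linear}

Let $\tau$ be the largest number of divisors of a nonzero polynomial of degree at most $n$ over $\F_2$. Treating the irreducible factors of degree at most $d$ separately gives $\tau\le(n+1)^{2^{d+1}}2^{n/d}$ for every $d$. Hence $\tau=e^{o(n)}$.

For $|\beta|\le1$ and a set $J$ of indices, put
\[
\nu_\beta(F;J)=\prod_{i\in J}\frac{1+(-1)^{F_i}\beta}2,\qquad\nu_\beta(F)=\nu_\beta(F;[1,\deg F]).
\]
Note that $\omega(D)=\nu_{1-2p}(D)$. The proof rests on two lemmas, which we prove at the end of the section. The first deals with relations whose coefficients are biased.

\begin{lemma}
\label{lem:biased}
Let $G,P,Q,W$ range over the polynomials with constant term $1$ and prescribed degrees, where $\deg GP,\deg PW\le n$. Let $\alpha,\beta,\beta'\in[-1,1]$ satisfy $\Delta=|\beta'|-|\alpha\beta|\ge0$, and put $j=\min(\deg Q,\deg W)$. Then
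\[
\sum_{G,P,Q,W}\big(\nu_\alpha(GP)\,\nu_\alpha(GQ)\,\nu_\beta(QW)\,\nu_{\beta'}(PW)\big)^{1/2}\le2\tau e^{-\Delta^2j/16}.
\]
\end{lemma}

Without a bias we need cancellation, and this is provided by the second lemma.

\begin{lemma}
\label{lem:bilinear}
Let $1/2\le\kappa<1$. Suppose that $\psi:\F_2\to\mathbb C$ satisfies $|\psi|\le1$ and $|\operatorname{Re}\psi(0)\overline{\psi(1)}|\le\kappa$. Consider the matrix with entries $\prod_{i<d+K}\psi((PW)_i)$, indexed by all $P$ with $\deg P\le d$ and all $W$ with $\deg W<K$. Its operator norm is at most
\[
2\cdot2^{(d+K+1)/2}\Big(\frac{1+\kappa}2\Big)^{j/4},\quad\text{where }j=\lfloor\min(d,K)/6\rfloor.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pro:var} for $\lambda_0\le\lambda\le\lambda_1$]
Constants may now depend on $\lambda_0$ and $\lambda_1$, and $N\asymp n$. Take $\ell_0=w_0=\lceil\delta_1n\rceil$. By Lemma~\ref{lem:prefix}, each $D$ is close to at most $4^{\ell_0}+4n(2en/w_0)^{w_0}$ others; the factor $n$ allows for the choice of $m'$. So~\eqref{eq:few} holds when $\delta_1$ is small.

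Fix $y,y',L,L'$, and $\deg G$, for which there are $n^{O(1)}$ choices. It suffices to bound by $e^{-cn}$ the sum of~\eqref{eq:cov} over the distant pairs with these data. Since $|L-L'|\ll\sqrt n$, both $P$ and $Q$ have degree at least $\delta_1n/2$.

Let $z=\sigma+iv$, with $\sigma$ fixed and real. From $e^{\pm z}=\cosh z\pm\sinh z$ we obtain
\begin{equation}
\label{eq:contour}
\hat f(U)=\frac1{2\pi}\int_0^{2\pi}e^{-zy}(\cosh z)^{m-|U|}(\sinh z)^{|U|}\,dv.
\end{equation}
Here $2|\cosh z|^2=\cosh2\sigma+\cos2v$ and $2|\sinh z|^2=\cosh2\sigma-\cos2v$.

First take $\sigma=\lambda$. Then $|\cosh z|$ and $|\sinh z|$ are at most $\cosh\lambda$, and their product is at most $\cosh^2\lambda-\frac12$. So~\eqref{eq:chernoff} gives
\[
|\hat f(U)|\le e^{\delta\lambda T}\omega(D)e^{-c\|U\|}.
\]
The sum in question is therefore at most $e^{2\delta\lambda T}2^Ke^{-c\delta_1n}$. This is enough if $K\le\delta_2n$ for a small constant $\delta_2$. From now on assume that $K>\delta_2n$.

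Now take $\sigma=\lambda/2$, and put
\[
\psi(0)=\frac{\cosh z}{\sqrt{\cosh\lambda}},\quad\psi(1)=\frac{\sinh z}{\sqrt{\cosh\lambda}},\quad\Psi(U)=\prod_{i<m}\psi(U_i),\quad\beta=\frac{\cos2v}{\cosh\lambda}.
\]
Then
\begin{equation}
\label{eq:psi}
|\psi(0)|^2=\frac{1+\beta}2,\qquad|\psi(1)|^2=\frac{1-\beta}2,\qquad\operatorname{Re}\psi(0)\overline{\psi(1)}=\frac\theta2.
\end{equation}
Define $\psi',\Psi',\beta'$ likewise from $m'$ and a second variable $v'$. By~\eqref{eq:contour} and~\eqref{eq:chernoff}, the modulus of our sum is at most $e^{\delta\lambda T}\max_{v,v'}|\Sigma|$, where
\[
\Sigma=\sum_{D,D'}\sqrt{\omega(D)\omega(D')}\sum_{W\ne0,\ \deg W<K}\Psi(QW)\Psi'(PW).
\]
The outer sum is still over the distant pairs with the fixed data. We show that $|\Sigma|\le e^{-cn}$, using a small constant $\beta_0>0$.

\emph{The case $|\beta|,|\beta'|\le\beta_0$.} Let $\Omega(G)$ be the sum of $\omega(D)$ over the multiples $D\in\D$ of $G$, so that $\sum_G\Omega(G)\le\tau$. Fix $G$ and $Q$, and regard the sum over $P$ and $W$ as a bilinear form with matrix $\Psi'(PW)$. The coefficient vector indexed by $P$ has norm at most $\Omega(G)^{1/2}$. The one indexed by $W$ has norm at most $2^{K/2}((1+\beta_0)/2)^{m/2}$.

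By~\eqref{eq:psi}, Lemma~\ref{lem:bilinear} applies to $\psi'\sqrt{2/(1+\beta_0)}$ with $\kappa=\max(\frac12,\tanh\lambda_1)$. Since $m=K+\deg Q$ and $m'=K+\deg P$, the bilinear form is
\[
\ll\Omega(G)^{1/2}\,2^{-(\deg Q)/2}(1+\beta_0)^ne^{-c_2n},
\]
where $c_2>0$ does not depend on $\beta_0$. By the Cauchy--Schwarz inequality,
\[
\sum_Q\sqrt{\omega(GQ)}\le2^{(\deg Q)/2}\,\Omega(G)^{1/2}.
\]
Hence $|\Sigma|\ll\tau e^{(\beta_0-c_2)n}$. We choose $\beta_0=c_2/2$.

\emph{The case $\max(|\beta|,|\beta'|)>\beta_0$.} By symmetry, assume that $|\beta'|\ge|\beta|$. With $\alpha=1-2p$ we have $\Delta\ge\beta_0(1-|\alpha|)\gg1$. Write $W=X^i\tilde W$, where $\tilde W$ has constant term $1$ and degree $d$. The polynomial $QW$ has $K-1-d$ zero coefficients outside the range occupied by $Q\tilde W$. Since $|\beta|\le1/\cosh\lambda_0$, it follows that
\[
|\Psi(QW)|^2\le e^{-c(K-1-d)}\nu_\beta(Q\tilde W).
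\]
The corresponding bound holds for $\Psi'(PW)$. Lemma~\ref{lem:biased} now gives
\[
|\Sigma|\le2\tau K\sum_{d<K}\exp\Big(-c(K-1-d)-\frac{\Delta^2\min(\deg Q,d)}{16}\Big)\le e^{-c'n}
\]
for some $c'>0$. Choosing $\delta$ small completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:biased}]
Write $D=GP$, $D'=GQ$, $U=QW$, $U'=PW$, and put $b=\deg Q$ and $d=\deg W$. The summand is $\sqrt{\sigma_1\sigma_2}$, where
\begin{align*}
\sigma_1&=\nu_\alpha(D)\,\nu_\alpha(D';[1,b])\,\nu_\beta(U;[1,d]),\\
\sigma_2&=\nu_{\beta'}(U')\,\nu_\beta(U;[d+1,d+b])\,\nu_\alpha(D';[b+1,\deg D']).
\end{align*}
Each $\sigma_i$ is a product probability distribution on the coefficients that it involves. These coefficients determine $(G,P,Q,W)$ up to at most $\tau$ choices. For $\sigma_1$, choose the divisor $G$ of $D$, recover $Q$ from the low coefficients of $D'$, and then recover $W$ from those of $U$. For $\sigma_2$, choose the divisor $W$ of $U'$, recover $Q$ from the high coefficients of $U$, and then recover $G$ from those of $D'$.

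Let $\mathcal E$ be the condition
\[
\pm\sum_{i=1}^j(-1)^{U'_i}\ge(|\beta'|-\Delta/2)j,
\]
where the sign is that of $\beta'$. Under the distribution $\sigma_2$, the terms are independent with mean $\beta'$. By~\eqref{eq:azuma}, $\mathcal E$ fails with probability at most $e^{-\Delta^2j/8}$.

Under the distribution $\sigma_1$, define $U'$ modulo $X^{j+1}$ as $DU/D'$. Then $U'_i+U_i+D'_i$ is a function of $D$ and of the lower coefficients of $U$ and $D'$. Given these, $(-1)^{U'_i}$ has mean $\pm\alpha\beta$. By~\eqref{eq:azuma}, $\mathcal E$ holds with probability at most $e^{-\Delta^2j/8}$.

Split the sum according to whether $\mathcal E$ holds, and apply the Cauchy--Schwarz inequality to each part.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bilinear}]
As in~\cite{MR}, we difference twice so as to isolate the middle coefficients. We may assume that $j\ge1$. Let $\mathcal N$ be the operator norm divided by the square root of the number of entries.

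Partition the matrix into blocks. In each block only the top $j$ coefficients of $P$ and the bottom $j$ coefficients of $W$ vary. Then $\mathcal N^2$ is at most the average of the same quantity over the blocks. Within a block, $(PW)_i$ depends only on $W$ for $i\le d-j$, and only on $P$ for $i\ge d+j$. Deleting the corresponding factors cannot decrease the norm of the block. We retain only
\[
\Psi_J(F)=\prod_{i\in J}\psi(F_i),\quad\text{where }J=[d-j+1,d+j-1].
\]
The fourth power of the norm of a matrix $\mathsf A$ is at most $\operatorname{tr}((\mathsf A\mathsf A^*)^2)$. Therefore
\begin{equation}
\label{eq:box}
\mathcal N^4\le\E\Big[\Psi_J(PW)\,\overline{\Psi_J((P+H)W)}\;\overline{\Psi_J(P(W+H'))}\,\Psi_J((P+H)(W+H'))\Big].
\end{equation}
Here $P,W,H,H'$ are independent and uniform, $H$ is supported on $[d-j+1,d]$, and $\deg H'<j$.

Condition on $W,H,H'$ and on the $P_e$ with $e>d-2j$. This fixes the coefficients of $HW$, $PH'$, and $HH'$ in $J$. The coefficients of $PW$ in $J$ remain independent and uniform, unless some nonzero $(c_i)\in\F_2^J$ satisfies
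\[
\sum_{i\in J}c_iW_{i-e}=0\quad\text{for all $e$ with $d-5j<e\le d-2j$}.
\]
All the indices $i-e$ lie in $[0,K)$, so for each $(c_i)$ these are $3j$ independent linear conditions on $W$. The exceptional $W$ thus have probability at most $2^{2j-1-3j}\le2^{-j}$.

For the other $W$, the conditional expectation in~\eqref{eq:box} is a product over $i\in J$ of factors of modulus at most $1$. If $(HH')_i=1$, then the four arguments of $\psi$ in the $i$-th factor have sum $1$, so exactly three of them are equal. With $\zeta=\psi(0)\overline{\psi(1)}$, this factor has modulus
\[
\tfrac12\big|\,|\psi(0)|^2\zeta+|\psi(1)|^2\bar\zeta\,\big|\le\max\big(|\operatorname{Re}\zeta|,\tfrac12|\zeta|\big)\le\kappa,
\]
by convexity. The product $HH'$ is supported on $J$. For fixed $H\ne0$, some $j$ consecutive coefficients of $HH'$ are independent and uniform. Hence
\[
\mathcal N^4\le2^{-j}+\E\big[\kappa^{|HH'|}\big]\le2\cdot2^{-j}+\Big(\frac{1+\kappa}2\Big)^j\le3\Big(\frac{1+\kappa}2\Big)^j.\qedhere
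\]
\end{proof}

\section{Orders close to the length}
\label{sec:large}

In this section we prove Proposition~\ref{pro:large}. Since $\lambda$ is large, Lemma~\ref{lem:par}(iii) applies and $k/s$ is large. Write $L=k+z$, so that $D$ has $z$ zero coefficients and $m=s-z$.

\begin{proof}[Proof of Proposition~\ref{pro:large}\textup{(i)}]
Let $\eta=1/20$, and note that $3h(\eta)<\log2$. Call a word in $0$ and $1$ \emph{thin} if, for every $i$, its first $i$ letters include at most $\eta i$ ones. In a uniformly random word of length $m$ with $w$ ones, the averages of the initial segments form a reverse martingale. By Doob's maximal inequality, the word is thin with probability at least $1-w/(\eta m)$.

Call $D$ thin if $(1+D_1,\dots,1+D_{L-1})$ is thin. Call $\xi_D$ thin if the word marking its negative entries is thin. Let $Z$ count the thin $D$ for which $\xi_D$ is thin and $S_D\ge t$. We have $z\le s\le\eta(k-1)/2$. If $S_D\ge39s/40$, then at most $\eta m/2$ entries of $\xi_D$ are negative. Hence $\E[Z]\ge\Lambda(t)/4$.

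If $K\le0$, there are no relations, and $\xi_D$ and $\xi_{D'}$ are independent. Otherwise, order the pair so that $\ell=\deg P$. Then $\ell<m'\le s$, so $2\ell<L'$. By Lemma~\ref{lem:prefix} and~\eqref{eq:ball}, there are at most $e^{2\ell h(\eta)}$ thin $D'$ for given $D$ and $\ell$.

No relation has $\deg U'<\ell$, because $P$ divides $U'$. So the first $\ell$ entries of $\xi_{D'}$ are uniform and independent of $\xi_D$. Given $\xi_D$, the vector $\xi_{D'}$ is therefore thin with probability at most $e^{\ell h(\eta)}2^{-\ell}$. We conclude that
\[
\Var Z\le\E[Z]\Big(1+2\sum_{\ell\ge1}e^{3\ell h(\eta)}2^{-\ell}\Big)\ll\E[Z],
\]
and Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:large}\textup{(ii)}]
Put $\bar z=\bar L-k$, so that $T=s-\bar z-2qM$. We have $\bar z\asymp s/\lambda$ and $q\asymp e^{-2\lambda}$. For integers $0\le j\le s/100$ and $0\le i\le\sqrt{qM}$, consider~\eqref{eq:count} with
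\[
z=\lfloor\bar z\rfloor+j-2i,\qquad w=\lfloor qM\rfloor+i.
\]
If $i\ge1$, then $2i\le2qM\le\bar z$, so $z\ge0$. Also $m\asymp s$ and $w\le m$. The value $y=s-z-2w$ does not depend on $i$, and it lies in $[T-j,T-j+3)$.

Since $|w-qm|\le2\sqrt{qM}+q(1+j+2i)$, the bound~\eqref{eq:bin} gives
\[
\binom mwq^w(1-q)^{m-w}\gg s^{-1/2}\exp\big(-B(1+j^2/s)\big).
\]
Next, $\pi(L)=\frac kL\binom Lz(1-p)^zp^{L-z}$ and $z-(1-p)L=p(z-\bar z)$. So~\eqref{eq:bin} also gives
\[
\pi(L)\gg s^{-1/2}\exp\big(-(z-\bar z)^2/\bar z\big)\ge s^{-1/2}\exp\big(-B\lambda(1+j^2/s)\big).
\]
There are $\gg e^{-\lambda}\sqrt s$ values of $i$. Summing over them, we find that
\[
\Lambda(T-j)\ge s^{-1/2}\exp\big(\lambda(j-B-Bj^2/s)\big).
\]

Take $j=j_0+j_1$, where $j_0=\lceil(\log s)/(2\lambda)\rceil$ and $0\le j_1\le cs$ for a small constant $c$. Then $j_0^2/s\ll1$, and $T-j_0\ge\mu-1$ because $\lambda T\ge s$. Hence
\[
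\Lambda(\mu-1-j_1)\ge\exp\big(\lambda(j_1/2-B_2)\big)
\]
for an absolute constant $B_2$. Now choose $j_1=\lceil2B_2+x/\lambda\rceil$. For small $\delta$ and large $s_0$ this is admissible. Since $T\ge0.99s$, we also have $\mu-2B_2-2-x/\lambda\ge39s/40$.
\end{proof}

\section{Almost sure convergence}
\label{sec:as}

For small orders we interpolate between the terms of a subsequence, as in~\cite{Sch}. The subsequence now depends on $r$.

\begin{proof}[Proof of Theorem~\ref{thm:as}]
Write $\varepsilon_{n,r}=\log(r\log n)/\log\binom n{r-1}$, and let $n$ be large. By Lemma~\ref{lem:par}, both $\lambda$ and $\log(\lambda T)$ are $\ll\log(r\log n)$. Apply Theorem~\ref{thm:main} with $x$ a large multiple of $\log(r\log n)$. This shows that
\begin{equation}
\label{eq:good}
|C_r(A_n)/T_{n,r}-1|\le B\varepsilon_{n,r}
\end{equation}
fails with probability $\ll(r\log n)^{-6}$.

For each large $i$ and each $2\le r\le2^{(i+1)/2}$, choose a grid of $O(ri)$ integers in $[2^i,2^{i+1}]$ that contains both endpoints and has gaps at most $2^i/(ri)$. The failure probabilities are summable over all pairs $(n,r)$ for which $r\ge\sqrt n$ or $n$ lies in a grid belonging to $r$. By the Borel--Cantelli lemma, almost surely~\eqref{eq:good} holds for all but finitely many of these pairs.

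Now let $r<\sqrt n$, and let $n'\le n\le n''$ be consecutive grid points. Both $C_r(A_n)$ and $T_{n,r}$ are nondecreasing in $n$. Since $\cosh\lambda_{n',r}\le2$, taking $u=\lambda_{n',r}$ in~\eqref{eq:T} gives
\[
T_{n'',r}\le\frac{n''}{n'}\,T_{n',r}\le\big(1+O(\varepsilon_{n,r})\big)T_{n',r}.
\]
Finally $\varepsilon_{n',r}\asymp\varepsilon_{n'',r}\asymp\varepsilon_{n,r}=o(1)$. So~\eqref{eq:good} for $n'$ and $n''$ implies~\eqref{eq:good} for $n$, with a larger absolute constant.
\end{proof}

\end{document}
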